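# Symmetry of the $S$-matrix from isotropy of entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that global symmetries of two-particle scattering follow from invariances of the entanglement produced from unentangled states, with no ansatz for the amplitude. This holds for every compact group without a closed subgroup of index two, in any representation, and the restriction on the group cannot be removed. One collision suffices for a unitary $S$-matrix that is analytic in energy and non-entangling at threshold. Two independent collisions suffice for every unitary $S$-matrix, and give an explicit bound on the breaking of connected groups. Our central result is that, for every $N$, the entanglement produced in one collision by an invertible, entangling amplitude depends only on the overlap of the incoming flavors if and only if the amplitude is $SU(N)$ symmetric. The span of the identity and SWAP is thereby derived from an observable.

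---

***Introduction*** - Wigner's theorem recovers the action of a symmetry on Hilbert space from the invariance of something measurable, the transition probabilities [1]. If internal symmetries have an origin in quantum information, one would like a similar statement with entanglement as the measured quantity.

The evidence for such an origin begins with the observation that nucleon scattering produces little entanglement near points of enhanced symmetry [2,3], an idea later applied to scalar field theories [4]. The closest precursor of the present work is that of McGinnis [5]. He treated relativistic amplitudes as two-qudit gates and identified $SU(N)$ symmetry with the requirement that the amplitude lie in the span of two minimal entanglers, the identity $\mathbf S_{\mathbb I}$ and the SWAP gate $\mathbf S_W$. Later work assumed a symmetry and derived its consequences for gate structure, crossing and entanglement [6–8], including formulas and bounds for the average entangling power [9,10]. Universal stationary points of this average were found in Ref. [11].

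The passage from entanglement to symmetry is less developed. An interacting $SU(N)$ theory entangles in at least one channel [7], so suppression cannot characterize it. The span condition does allow interactions, but it is not a condition on the entanglement produced. Minimal entanglers span all operators, so two representatives must first be selected, and the span of the chosen pair is already the commutant of $SU(N)$. The condition is also tied to that one group.

In this letter we require only that *the entanglement produced be unchanged when the incoming flavors are rotated*. We prove three results in which this requirement is equivalent to symmetry. The first two cover all connected compact groups and many discrete ones. The third derives the span condition of Ref. [5].

***Entanglement profile of qudit scattering*** - Let the flavor space of particles $A$ and $B$ be $H_N\otimes H_{N'}$, with $N,N'\ge2$. As in Ref. [5], the amplitude at fixed momenta and helicities is an operator $\mathcal M$ on this space. We assume throughout that $\mathcal M$ is invertible. We write $\mathbf S$ when it is unitary, as for an uncoupled elastic partial wave. For an incoming state $\psi\otimes\phi$, define the rate and the *entanglement profile* by

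$$
r(\psi,\phi)=\|\mathcal M(\psi\otimes\phi)\|^2,\qquad \mathcal E(\psi,\phi)=1-\mathrm{Tr}\,\rho_A^2, \tag{1}
$$

where $\rho_A$ is the reduced density matrix of the normalized outgoing state. For unitary gates, the average of $\mathcal E$ is the entangling power [12].

Let a compact group $G$ act continuously by product unitaries $g=U_A\otimes U_B$. The profile is *$G$-invariant* if $\mathcal E(U_A\psi,U_B\phi)=\mathcal E(\psi,\phi)$ for all $g,\psi,\phi$. We call $G$ a *symmetry* if, for each $g$,

$$
\mathcal M\,(U_A\otimes U_B)=(U_A'\otimes U_B')\,\mathcal M \tag{2}
$$

with $U'_{A,B}$ unitary. For generators, this says that an additive charge of the incoming particles becomes an additive charge of the outgoing ones. The primes are needed because entanglement is insensitive to the outgoing one-particle bases. A symmetry clearly leaves $r$ and $\mathcal E$ invariant, so only the converse needs proof.

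We call $G$ *admissible* if it has no closed subgroup of index two. Examples are all connected groups, all groups of odd order, and $A_4$ and $A_5$.

We use the standard two-replica form of the purity [12,13]. Let $F_A$ and $F_B$ exchange the replicas of $A$ and of $B$, and let $\Pi_\sigma$, with $\sigma\in\{++,+-,-+,--\}$, project on their joint eigenspaces. Define the symmetric bilinear product

$$
u\star v=\Pi_{--}(u\otimes v). \tag{3}
$$

If a two-particle vector $u$ is viewed as a matrix, the components of $u\star u$ are proportional to its $2\times2$ minors. Since $F_A=F_B$ on $u\otimes u$,

$$
\mathcal E=\frac{2\,\|K(\psi\otimes\phi)^{\otimes2}\|^2}{r^2},\qquad K=\Pi_{--}(\mathcal M\otimes\mathcal M)\Pi_{++}. \tag{4}
$$

Here $K$ maps $\mathrm{Sym}^2H_N\otimes \mathrm{Sym}^2H_{N'}$ to $\Lambda^2H_N\otimes\Lambda^2H_{N'}$. By polarization, an operator on the first space is determined by its expectation values in the vectors $(\psi\otimes\phi)^{\otimes2}$. Thus $r^2\mathcal E$ determines $K^\dagger K$, just as $r$ determines $\mathcal M^\dagger\mathcal M$.

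A unitary $g'$ is a product if and only if $g'\otimes g'$ commutes with $F_A$. Indeed, the partial matrix elements of $F_A$ in the second replica span $\mathrm{End}(H_N)\otimes\mathbb I$. Commutation therefore makes $g'$ induce an automorphism of this algebra. Every such automorphism is inner, so $g'$ factorizes.

If $r$ is invariant, then $g$ commutes with $\mathcal M^\dagger\mathcal M$, and $g'=\mathcal Mg\mathcal M^{-1}$ is unitary. Eq. (2) is then equivalent to

$$
[\,g\otimes g,\,Y\,]=0,\qquad Y=(\mathcal M\otimes\mathcal M)^\dagger F_A(\mathcal M\otimes\mathcal M). \tag{5}
$$

The difficulty is that product states probe only one block of $Y$, namely $\Pi_{++}Y\Pi_{++}$.

***Conserved charges from a single collision*** - The unitary minimal entanglers are the product unitaries and, for $N=N'$, their products with $\mathbf S_W$ [14]. We first treat $S$-matrices connected to one of them.

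**Result 1.** *There is an $\epsilon(N,N')>0$ with the following property. If $G$ is admissible, $\mathbf S$ is within $\epsilon$ of a minimal entangler, and its profile is $G$-invariant, then $G$ is an exact symmetry of $\mathbf S$. Further, let $\mathbf S(p)$ be unitary and real-analytic for $0<p<p_{\max}$, and tend to a minimal entangler as $p\to0$. If its profile is $G$-invariant for small $p$, then $G$ is a symmetry for all $0<p<p_{\max}$.*

Multiplying $\mathbf S$ on the left by a minimal entangler changes neither the hypothesis nor the conclusion, so we may work near the identity. The inverse function theorem gives

$$
\mathbf S=(V_A\otimes V_B)\,e^{iH},\qquad H=c_{ab}\,T^a\otimes T^b, \tag{6}
$$

with $V_{A,B}$ unitary, $T^a$ the traceless Hermitian generators on each factor, and $c_{ab}$ small and real. The local factor drops out of $K^\dagger K$. Setting $L_H=\Pi_{--}(H\otimes\mathbb I+\mathbb I\otimes H)\Pi_{++}$, we have

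$$
K^\dagger K=q(H,H)+R(H),\qquad q(H,H')=\tfrac12\big(L_H^\dagger L_{H'}+L_{H'}^\dagger L_H\big), \tag{7}
$$

where $R$ is analytic and of third order in $H$.

The essential fact is that $q$ has no zero divisors, an instance of a known property of the Cartan product [15]. To see it, take $v=\psi\otimes\phi$ and $v'=\psi'\otimes\phi'$, with $(\psi,\psi')$ and $(\phi,\phi')$ orthonormal pairs. We have $L_H(v\otimes v)=2\,v\star Hv$. Of the four terms in $4\Pi_{--}=1-F_A-F_B+F_AF_B$, orthogonality leaves only the last, so

$$
\langle v'\otimes v'|\,q(H,H')\,|v\otimes v\rangle=\langle v'|H|v\rangle\,\langle v'|H'|v\rangle . \tag{8}
$$

Both factors are real-analytic functions on the connected manifold of orthonormal pairs. If $q(H,H')=0$, one of them vanishes identically. The operators $|\psi\rangle\langle\psi'|$ span the traceless matrices, as do the $|\phi\rangle\langle\phi'|$, so $H=0$ or $H'=0$. Compactness of the unit sphere then gives a constant $c>0$ with

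$$
\|q(H,H')\|\ge c\,\|H\|\,\|H'\|. \tag{9}
$$

Here and below, operators carry the Hilbert–Schmidt norm.

Invariance of the profile says that $H$ and $H^g=g^\dagger Hg$ give the same $K^\dagger K$. Hence $q(H-H^g,H+H^g)=R(H^g)-R(H)$, and for some constant $C$,

$$
c\,\|H-H^g\|\,\|H+H^g\|\le C\,\|H\|^2\,\|H-H^g\|. \tag{10}
$$

The case $H=0$ is trivial. For $0<\|H\|<c/(2C)$, every $g$ satisfies either $H^g=H$ or $\|H+H^g\|<\|H\|/2$. If $g_1$ and $g_2$ are both of the second kind, the triangle inequality gives $\|H^{g_1g_2}-H\|<\|H\|$. Then $\|H^{g_1g_2}+H\|>\|H\|$, so $g_1g_2$ is of the first kind. The stabilizer of $H$ is thus a closed subgroup of index at most two, and it equals $G$. This proves the first statement.

For the family $\mathbf S(p)$, the commutator in Eq. (5) vanishes at small $p$. It is real-analytic, so it vanishes for all $p$. ∎

The parameter $p$ may be a momentum or a coupling, and the interaction may become strong as it grows. If $\mathbf S(p)\to\mathbb I$, we also recover commutation in the usual sense. The maps $g\mapsto\mathbf S(p)g\mathbf S(p)^\dagger$ form a continuous family of homomorphisms into the group of product unitaries, and nearby homomorphisms from a compact Lie group to a Lie group are conjugate [16]. After a choice of outgoing bases, therefore, $[\mathbf S(p),g]=0$.

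***Two collisions and symmetry breaking*** - The assumptions of analyticity and threshold behavior can be dropped by using two well-separated collisions, whose joint amplitude is $\mathcal M\otimes\mathcal M$. Prepare the two $A$ particles in any state $\Psi$ and the two $B$ particles in any state $\Phi$. The two beams are then unentangled with each other. Let $\mathcal E^{(2)}(\Psi,\Phi)$ be the linear entropy between the outgoing beams, and let $G$ rotate both collisions together.

**Result 2.** *An admissible group is a symmetry of an invertible amplitude if and only if it leaves $r$ and $\mathcal E^{(2)}$ invariant. For a unitary $S$-matrix, invariance of $\mathcal E^{(2)}$ alone is necessary and sufficient.*

Invariance of $r$ makes the norm of the outgoing four-particle state invariant. Its unnormalized purity is the expectation value of $Y\otimes Y$ in $(\Psi\otimes\Phi)^{\otimes2}$, with one $Y$ for each collision. Now

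$$
\mathrm{Sym}^2(H_N\otimes H_N)=(\mathrm{Sym}^2H_N)^{\otimes2}\oplus(\Lambda^2H_N)^{\otimes2}, \tag{11}
$$

and likewise for $B$. The replicated inputs thus span the range of $\sum_\sigma\Pi_\sigma\otimes\Pi_\sigma$. By polarization, the purity determines each operator

$$
Y_{\sigma\tau}\otimes Y_{\sigma\tau},\qquad Y_{\sigma\tau}=\Pi_\sigma Y\Pi_\tau . \tag{12}
$$

A tensor square fixes an operator up to sign. Since $g\otimes g$ commutes with the projectors, conjugation by it multiplies each nonzero block by a sign. These signs are continuous homomorphisms $G\to\{\pm1\}$, which are trivial for admissible $G$. Eq. (5) follows. ∎

Admissibility is necessary in both results. Suppose $G$ has a closed subgroup of index two. Let that subgroup act trivially on two qubits, and let its complement act as $g=\sigma_x\otimes\mathbb I$. Take

$$
\mathbf S=e^{i\theta\,\sigma_z\otimes\sigma_z},\qquad 0<\theta<\pi/4 . \tag{13}
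$$

Conjugation by $g$ reverses $\theta$. Since the gate is diagonal, local phases can be used to make the incoming beam states real. Reversing $\theta$ then complex-conjugates the output. The profile is therefore invariant for any number of collisions, although $\mathbf Sg\mathbf S^\dagger=e^{2i\theta\sigma_z\otimes\sigma_z}g$ is not a product.

Result 2 also controls approximate symmetries. We measure the failure of a unitary $U$ to factorize by its operator entanglement [17],

$$
E_{\rm op}(U)=\frac{\|(U\otimes U)^\dagger F_A(U\otimes U)-F_A\|^2}{2(NN')^2}. \tag{14}
$$

Let $\delta$ be the maximum over $g$ of the root-mean-square change of $\mathcal E^{(2)}$ under $g$, for Haar-random $\Psi,\Phi$. For unitary $\mathbf S$, connected $G$, and every $g$, we claim that

$$
E_{\rm op}(\mathbf Sg\mathbf S^\dagger)\le2\sqrt2\,\Big(N+\frac2N\Big)^2\Big(N'+\frac2{N'}\Big)^2\,\delta . \tag{15}
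$$

For an operator $Z$ on $\mathrm{Sym}^2\mathbb C^d$, the fourth Haar moment gives

$$
\int d\Psi\,|\langle\Psi^{\otimes2}|Z|\Psi^{\otimes2}\rangle|^2=\frac{4|\mathrm{Tr}Z|^2+16\|\mathrm{Tr}_2Z\|^2+4\|Z\|^2}{d(d+1)(d+2)(d+3)}\ge\frac{4\|Z\|^2}{(d+2)^4}. \tag{16}
$$

This bounds the smallest singular value of the map from $Z$ to its expectation values, and singular values multiply under tensor products. Each operator in Eq. (12) therefore changes in norm distance by at most $\kappa\delta$, where $\kappa=(N^2+2)^2(N'^2+2)^2/4$.

For a block $B=Y_{\sigma\tau}$ and its conjugate $B^g$, put $b=\|B\|^2$ and $x(g)=\|B^g-B\|^2\le4b$. Then

$$
\tfrac12\,x(4b-x)\le\|B^g\otimes B^g-B\otimes B\|^2\le\kappa^2\delta^2 . \tag{17}
$$

If $x\le2b$ throughout $G$, this gives $x\le\sqrt2\,\kappa\delta$. Otherwise connectedness supplies an element with $x=2b$, which gives $4b\le2\sqrt2\,\kappa\delta$. In both cases $x\le2\sqrt2\,\kappa\delta$ everywhere. At most eight blocks are nonzero, since $Y$ commutes with $F_AF_B$. Summing over them proves Eq. (15).

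The power of $\delta$ is optimal. For $\mathbf S=e^{itH}$, with $H$ as in Eq. (6) and $H^g\ne H$, both sides are of order $t^2$.

***Emergence of $SU(N)$ from isotropy*** - For $SU(N)$, one collision at one kinematic point is enough, and nothing need be assumed about the rate. Let $P_{\mathbf S},P_{\mathbf A},P_{\mathbf 1},P_{\mathbf{Adj}}$ denote the symmetric, antisymmetric, singlet and adjoint projectors.

**Result 3.** *Let $\mathcal M$ be invertible on $H_N\otimes H_N$ and entangle at least one product state. Its profile depends only on $|\langle\psi|\phi\rangle|$ if and only if*

$$
\mathcal M=(V_A\otimes V_B)\,(\mathcal A\,\mathbf S_{\mathbb I}+\mathcal B\,\mathbf S_W) \tag{18}
$$

*with $V_{A,B}$ unitary. In the $(N,\bar N)$ channel, the profile depends only on $|\sum_i\psi_i\phi_i|$ if and only if*

$$
\mathcal M=(V_A\otimes V_B)\,\mathbf S_W^{\,n}\,(\mathcal M_{\mathbf 1}P_{\mathbf 1}+\mathcal M_{\mathbf{Adj}}P_{\mathbf{Adj}}),\qquad n\in\{0,1\}. \tag{19}
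$$

The two hypotheses express invariance under $U\otimes U$ and $U\otimes\bar U$, for $U\in SU(N)$. The stated forms clearly have this invariance. For the converse, put $d_\pm=N(N\pm1)/2$ and note that

$$
\dim\ker K\ge d_+^2-d_-^2=N^3 . \tag{20}
$$

We will repeatedly use the fact that a rank-one matrix over a unique factorization domain is a column times a row. If its entries are homogeneous of a common degree, so are those of each factor.

*The rate is invariant.* Regard $r$ as a multilinear polynomial in the independent vectors $\psi,\bar\psi,\phi,\bar\phi$. Any factorization partitions these four vectors. A factor containing a vector but not its conjugate would vanish on some nonzero product state, which is impossible for invertible $\mathcal M$. So $r$ is either irreducible or a product of two irreducible factors $r_A(\psi,\bar\psi)\,r_B(\phi,\bar\phi)$.

Write Eq. (4) in lowest terms. If one of these factors cancelled completely, homogeneity would make $\mathcal E$ independent of $\psi$ or of $\phi$. Transitivity of $SU(N)$ would then make it constant. A positive constant makes $K^\dagger K$ positive definite, contrary to Eq. (20), and zero is excluded by hypothesis.

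Every irreducible factor of $r$ thus occurs in the denominator of an invariant rational function. The factors involve different variables, so the group multiplies each by a character. Since $SU(N)$ has no nontrivial characters, $r$ is invariant. Consequently both $\mathcal M^\dagger\mathcal M$ and $K^\dagger K$ commute with the group.

*The $(N,N)$ channel.* In terms of Young diagrams,

$$
\mathrm{Sym}^2H_N\otimes\mathrm{Sym}^2H_N=[4]\oplus[3,1]\oplus[2,2], \tag{21}
$$

where $[3,1]$ is the part odd under exchange of the two factors. By Schur's lemma, $K^\dagger K$ acts on the summands as numbers $\lambda_4,\lambda_{31},\lambda_{22}\ge0$. Eq. (20) forces one of them to vanish. The Appendix proves that $\lambda_4=0$ in all cases.

Define

$$
u_\psi=\mathcal M(\psi\otimes\psi),\qquad a_{\psi\chi}=\mathcal M(\psi\otimes\chi-\chi\otimes\psi). \tag{22}
$$

Since $\psi^{\otimes4}\in[4]$, the matrix $u_\psi$ has rank one. It factorizes into two polynomial vectors whose degrees sum to two. Neither is constant, because the $u_\psi$ span $d_+>N$ dimensions. Hence $u_\psi=V_A\psi\otimes V_B\psi$ with $V_{A,B}$ linear.

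Invariance of the rate gives $\|V_A\psi\|^2\|V_B\psi\|^2\propto\|\psi\|^4$. The polynomial $\|\psi\|^2$ is irreducible, so $V_{A,B}$ are multiples of unitaries. After removing them, $\mathcal M$ is the identity on the symmetric subspace. It also preserves the antisymmetric subspace, because $\mathcal M^\dagger\mathcal M$ is a combination of $P_{\mathbf S}$ and $P_{\mathbf A}$.

Now $K$ commutes with the exchange $A\leftrightarrow B$. It maps $[3,1]$, of dimension $\binom{d_+}{2}$, into the odd part of $\Lambda^2H_N\otimes\Lambda^2H_N$, of the smaller dimension $\binom{d_-}{2}$. Therefore $\lambda_{31}=0$. Applying $K$ to the odd vector $\psi\psi\otimes(\psi\chi+\chi\psi)-(\psi\chi+\chi\psi)\otimes\psi\psi$ shows that

$$
\lambda_{31}=0\quad\Longrightarrow\quad u_\psi\star a_{\psi\chi}=0 . \tag{23}
$$

In row and column bases where $u=\mathrm{diag}(1,\dots,1,0,\dots,0)$, the equation $u\star a=0$ implies

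$$
a_{kl}+u_{kl}\,a_{ii}=0\qquad(i\le\mathrm{rank}\,u,\ \ k,l\ne i). \tag{24}
$$

For $u=\psi\otimes\psi$, this puts the antisymmetric tensor $a_{\psi\chi}$ in $\psi\wedge H_N$. It likewise lies in $\chi\wedge H_N$, so it is proportional to $\psi\wedge\chi$. Every vector of $\psi\wedge H_N$ is then an eigenvector, and $\mathcal M$ is a scalar on that subspace. Any two such subspaces share a nonzero vector, so the scalars agree. Thus $\mathcal M=P_{\mathbf S}+\mu P_{\mathbf A}$, which is Eq. (18).

*The $(N,\bar N)$ channel.* For $N=2$ the two channels are equivalent, so let $N\ge3$. The domain of $K$ is $\mathbf 1\oplus\mathbf{Adj}\oplus\mathbf R$, where $\mathbf R$ is the irreducible space of traceless tensors. The first two summands have total dimension $N^2<N^3$, so Eq. (20) forces $\mathbf R\subset\ker K$. Hence $\mathcal M(\psi\otimes\phi)$ has rank at most one on the quadric $\sum_i\psi_i\phi_i=0$.

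The coordinate ring of a complex quadric cone of rank at least five is a unique factorization domain [18], so this matrix factorizes. Neither factor is constant, since these inputs span the adjoint, of dimension $N^2-1>N$. Up to SWAP, the matrix is therefore $V_A\psi\otimes V_B\phi$.

The rate is constant on unit vectors of the quadric, and any two vectors $\psi$ share a partner $\phi$. So $\|V_A\psi\|$ is constant, and likewise $\|V_B\phi\|$. Both maps are multiples of unitaries. Finally, invariance of $\mathcal M^\dagger\mathcal M$ makes the image of the singlet orthogonal to that of the adjoint. This gives Eq. (19). ∎

In the unitary case, Eq. (18) is $\cos\theta\,\mathbf S_{\mathbb I}+i\sin\theta\,\mathbf S_W$ up to outgoing bases. Dependence on the overlap alone thus fixes the shape of the profile:

$$
\mathcal E=\tfrac12\sin^22\theta\,\big(1-|\langle\psi|\phi\rangle|^2\big)^2 . \tag{25}
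$$

Invertibility cannot be dropped. For $N=2$, an amplitude that annihilates the triplet and sends the singlet to a partially entangled state has a constant profile wherever the rate is nonzero, but is not of the form (18).

***Conclusions*** - The symmetries of two-particle scattering are encoded in how the entanglement produced depends on the initial state. For $SU(N)$, isotropy of this dependence yields the span condition of Ref. [5] and its particle–antiparticle counterpart. The same principle gives charge conservation, orthogonal, symplectic and exceptional symmetries, and many discrete flavor groups. A symmetric theory satisfies it in every channel at any coupling, so it avoids the conflict between entanglement suppression and crossing [7].

Our results concern two-particle amplitudes and make no claim about higher multiplicities. One case also remains open. For a general admissible group and an isolated $S$-matrix far from the minimal entanglers, we have needed two collisions, and we do not know whether one always suffices.

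***Appendix: proof that $\lambda_4=0$*** - Suppose $\lambda_4>0$. Then every $u_\psi$ with $\psi\neq0$ has rank at least two. Also $\dim[4]=\binom{N+3}{4}\le d_-^2$, so $N\ge4$. By Eq. (20) there are two cases.

*Case 1: $\lambda_{31}=0$.* For fixed $\psi$, the $a_{\psi\chi}$ form an $(N-1)$-dimensional space of solutions of Eq. (23). If $\mathrm{rank}\,u_\psi\ge3$, Eq. (24) has only the zero solution. So the rank is two, and Eq. (24) confines the solutions to the traceless part of the $2\times2$ block supporting $u_\psi$. Hence $N=4$, and this block is spanned by $u_\psi$ and the $a_{\psi\chi}$.

Choose $\chi$ so that $a_{\psi\chi}$ has rank two. The same matrix lies in the block of $u_\chi$, so the two blocks coincide. Invertibility of $\mathcal M$ then places $\chi\otimes\chi$ in the span of $\psi\otimes\psi$ and $\psi\wedge H_N$. This forces $\chi\propto\psi$, contradicting $a_{\psi\chi}\ne0$.

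*Case 2: $\lambda_{31}>0$ and $\lambda_{22}=0$.* Now $\mathrm{rank}\,K=N^2(N+1)(N+2)/6\le d_-^2$, so $N\ge13$. For a plane $P=\mathrm{span}(\psi,\chi)$, consider the four-dimensional matrix space $\mathcal W=\mathcal M(P\otimes P)$. We first show that the columns of all its matrices together span at most three dimensions.

The $SL(2)$ singlet of $\mathrm{Sym}^2P\otimes\mathrm{Sym}^2P$ lies in $[2,2]$. With $x=\mathcal M(\psi\otimes\chi)$ and $y=\mathcal M(\chi\otimes\psi)$, its annihilation by $K$ reads

$$
x\star x+y\star y-x\star y-u_\psi\star u_\chi=0 . \tag{A1}
$$

This quadratic relation is nondegenerate, so $\mathcal W$ has a basis $w_1,\dots,w_4$ with $\sum_iw_i\star w_i=0$. Equivalently, for all vectors $\eta,\eta'$,

$$
\sum_i w_i\eta\wedge w_i\eta'=0 . \tag{A2}
$$

Let $\mathcal L$ be the space of symmetric $4\times4$ matrices $D$ with $\sum D_{ij}\,w_i\star w_j=0$. The spin-2 and spin-1 parts of $\mathrm{Sym}^2P\otimes\mathrm{Sym}^2P$ lie in $[4]\oplus[3,1]$, where $K$ is injective. Therefore

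$$
\dim\mathcal L\le10-8=2 . \tag{A3}
$$

The identity belongs to $\mathcal L$, and each rank-one element of $\mathcal W$ supplies a rank-one $D\in\mathcal L$. So $\mathcal W$ contains at most one rank-one matrix up to scale. Choose $\eta$ generic, so that $m=\dim\mathcal W\eta$ is maximal and no rank-one element of $\mathcal W$ annihilates $\eta$.

Suppose $m=4$. Cartan's lemma applied to Eq. (A2) gives $w_i\eta'=\sum_jC_{ij}(\eta')\,w_j\eta$, with $C(\eta')$ symmetric and $C(\eta)=\mathbb I$. Eq. (A2) for the pair $\eta',\eta''$ says that $C(\eta')C(\eta'')$ is symmetric, so these matrices commute. Any symmetric $D$ commuting with all of them lies in $\mathcal L$, because $C(\eta')DC(\eta'')$ is then symmetric.

If the $C(\eta')$ span three or more dimensions, they themselves violate Eq. (A3). Otherwise they lie in $\mathrm{span}(\mathbb I,C)$ for a single symmetric $C$. The map $D\mapsto[C,D]$ from symmetric to antisymmetric matrices has a kernel of dimension at least $10-6=4$, which again violates Eq. (A3). Hence $m\le3$.

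Suppose next that some column lies outside $\mathcal W\eta$. Choose a row vector $\xi$ that annihilates $\mathcal W\eta$ but not that column, and let $\ell=\dim\xi\mathcal W\ge1$. The matrices

$$
z(\eta')=\sum_i(\xi w_i\eta')\,w_i \tag{A4}
$$

form an $\ell$-dimensional subspace $\mathcal Z\subset\mathcal W$ with three properties.

1. They annihilate $\eta$, by contraction of Eq. (A2) with $\xi$. In particular $\ell+m\le4$.
2. Their rows lie in $\xi\mathcal W$, since Eq. (A2) gives $\xi'z(\eta')=\sum_i(\xi'w_i\eta')\,\xi w_i$ for every $\xi'$.
3. Their columns lie in $\mathcal W\eta$. Otherwise $z\eta''\notin\mathcal W\eta$ for some $z\in\mathcal Z$ and $\eta''$. For small $t\neq0$, the space $\mathcal W(\eta+t\eta'')$ would contain $z\eta''$ and vectors close to a basis of $\mathcal W\eta$, contradicting the maximality of $m$.

Thus $\mathcal Z$ is an $\ell$-dimensional space of $m\times\ell$ matrices with $\ell+m\le4$. If $\ell=1$ or $m=1$, its nonzero elements have rank one. If $\ell=m=2$, the determinant has a nontrivial zero on $\mathcal Z$. Either way a rank-one element of $\mathcal W$ annihilates $\eta$, contrary to the choice of $\eta$. All columns therefore lie in $\mathcal W\eta$, of dimension at most three.

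Let $\mathcal C_\psi$ be the column space of $u_\psi$. We have shown that $\dim\mathcal C_\psi\ge2$ and $\dim(\mathcal C_\psi+\mathcal C_\chi)\le3$ for all nonzero $\psi,\chi$. These spaces cannot all lie in one three-dimensional space, because the $u_\psi$ span $d_+>3N$ dimensions. They are therefore planes that meet pairwise without lying in a common three-space, and such planes share a line $f$.

Modulo $f$, $u_\psi$ is an $(N-1)\times N$ matrix of rank exactly one for every $\psi\ne0$. Its column factor consists of $N-1$ homogeneous polynomials in $N$ variables with no common nontrivial zero. They must be constants. Then $\mathcal C_\psi$ is independent of $\psi$, which we have just excluded. Both cases are impossible, so $\lambda_4=0$. ∎
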